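\documentclass[aps,pre,twocolumn,longbibliography]{revtex4-1}
\usepackage{mathtools}
\usepackage{amsfonts,amssymb}
\setcitestyle{super,comma,sort&compress}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ms}[1]{\mathsf{#1}}
\begin{document}
\title{Where entanglement ends in a thermal chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By considering chains of quantum spins in thermal equilibrium, we determine how the distance beyond which entanglement is strictly absent depends on temperature. It has been proposed that this distance is the thermal wavelength, while the best rigorous estimates are doubly exponential in $1/T$. This paper shows that the worst case follows an Arrhenius law. If the energy of each bond lies in an interval of width $\Delta$, two parts of a chain, however large, are exactly separable once their distance exceeds a constant times $(\Delta/k_BT)^{2}e^{\Delta/2k_BT}$. Conversely, there is a single translation-invariant chain that, at all low temperatures, has distillable entanglement across a constant times $(k_BT/\Delta)^{2}e^{\Delta/2k_BT}$ sites. The activation energy $\Delta/2$ is therefore exact. The boundary between quantum and classical correlations can lie far beyond the thermal wavelength, but it always lies far below the largest possible correlation length.
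\end{abstract}
\maketitle

\section{Introduction}

Classical objects can be correlated, but only quantum objects can be entangled. The simplest extended system in which one can ask where entanglement gives way to classical correlation is an open chain with $d$ states per site and the Hamiltonian
\begin{equation}
H=\sum_i h_{i,i+1}\,,\qquad 0\le h_{i,i+1}\le\Delta\,. \label{H}
\end{equation}
The terms may differ from bond to bond. Any bounded interaction of finite range takes this form when sites are grouped and a constant is added. We set $\Delta=1$, so that $\beta$ stands for $\Delta/k_BT$, and the equilibrium state is $\rho=e^{-\beta H}/\Tr e^{-\beta H}$. Let us divide the chain into consecutive intervals $A$, $B$, $C$, where $B$ has $R\ge1$ sites. The outer parts are unentangled, or separable, if
\begin{equation}
\rho_{AC}=\Tr_B\rho=\sum_j p_j\,\rho_A^j\otimes\rho_C^j \label{sep}
\end{equation}
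with probabilities $p_j$ and states $\rho_A^j$, $\rho_C^j$.

Drossel\cite{drossel} has argued on physical grounds that systems at finite temperature possess an intrinsic length beyond which entanglement is absent altogether, and has identified it with the thermal wavelength. For excitations of velocity $c$ this length is of the order $\hbar c/k_BT$, which amounts to at most of the order of $\beta$ sites in the chain (\ref{H}).

Rigorous work has since followed two routes. The first bounds the amount of entanglement. It decays exponentially with distance at every temperature, which is closely related to the approximate Markov property of thermal states\cite{KS,kuwahara,CR,NK}. The decay length is of order $\beta$, in agreement with the thermal estimate. An exponentially small quantity need not vanish, however, and these results do not give (\ref{sep}).

The second route aims at exact statements. It began with full separability at high temperature\cite{BLMT} and with the finiteness of the Schmidt number in chains\cite{BCP}. Scalet\cite{scalet} proved that (\ref{sep}) holds at any temperature once $R$ exceeds a length that is independent of the sizes of $A$ and $C$, and noted that the method should give a length $\exp(\exp(O(\beta)))$. Pilatowsky-Cameo, Styliaris, Bakshi and Malz\cite{PSBM} obtained an explicit length of this doubly exponential size for qubit chains, for a stronger property that also allows local measurements on $B$. Everything between a linear and a doubly exponential law has thus remained possible.

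The present paper closes this gap by proving two statements.

(I) \emph{There is a constant $c_d$ that depends only on $d$ such that, for every chain (\ref{H}) and every $\beta\ge1$, the state $\rho_{AC}$ is separable whenever}
\begin{equation}
R\ge c_d\,\beta^{2}e^{\beta/2}\,. \label{upper}
\end{equation}

(II) \emph{There is a translation-invariant chain (\ref{H}) with $d=10$, independent of temperature, such that for every $\beta\ge40$ the state $\rho_{AC}$ is entangled and distillable whenever $A$ and $C$ have at least $e^{\beta/2}$ sites and}
\begin{equation}
R\le 10^{-4}\,\beta^{-2}e^{\beta/2}\,. \label{lower}
\end{equation}

Unused states can always be added to a site. For each $d\ge10$, the shortest distance $\ell(T)$ that guarantees separability in all chains therefore satisfies
\begin{equation}
\ln \ell(T)=\frac{\Delta}{2k_BT}+O\Big(\ln\frac{\Delta}{k_BT}\Big)\qquad(T\to0)\,. \label{law}
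\end{equation}

The next three sections derive (I). As in Scalet's proof, we isolate a multiple of the identity that can absorb all error terms. That proof relies on the decay of correlations, which sets in too late for our purpose: the classical Ising chain of the form (\ref{H}) has a correlation length close to $e^\beta/2$. We will instead remove the classical correlations by a measurement on $B$. The subsequent three sections derive (II).

\section{Cutting a chain into pieces}\label{cut}

We call an operator on $AC$ separable if it is a sum of products of positive operators. Errors will be measured in the norm
\begin{equation}
\|O\|_\pi=\inf\sum_\alpha\|O_A^\alpha\|\,\|O_B^\alpha\|\,\|O_C^\alpha\|\,,
\end{equation}
where the infimum runs over all representations $O=\sum_\alpha O_A^\alpha\otimes O_B^\alpha\otimes O_C^\alpha$. For operators on $AC$ the middle factor is omitted. This norm is submultiplicative, is invariant under taking adjoints, and dominates the operator norm. For Hermitian $O$ on $AC$,
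\begin{equation}
\|O\|_\pi\le1\quad\Longrightarrow\quad 1+O\ \text{is separable}. \label{ball}
\end{equation}
Indeed, every matrix of norm at most one is an average of unitaries. Hence $1+O$ is an average of operators $1+\frac12(U_A\otimes U_C+\text{h.c.})$, each of which is positive and diagonal in a product basis.

Let $h_-$ and $h_+$ be the bond terms that join $B$ to $A$ and to $C$, and let $H_0=H-h_--h_+$. Expansion in the matrix units of one site gives $\|h_\pm\|_\pi\le d^2$. The cut and the uncut chain are related by Araki's operator\cite{araki} $M(t)=e^{-tH}e^{tH_0}$. We estimate it by the usual counting of nested commutators\cite{araki,bouch,AD}, keeping track of the exact exponent. It obeys
\begin{equation}
\dot M=-[H_0,M]-(h_-+h_+)M\,,\qquad M(0)=1\,.
\end{equation}
Its Taylor series is thus a sum over words whose letters are bonds. The letters $h_\pm$ act by multiplication and increase the $\pi$-norm by a factor of at most $d^2$. Any other letter $h$ acts by a commutator. It lies within one of the three pieces and has $\|h-\frac12\|\le\frac12$, so that it does not increase the $\pi$-norm.

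A word vanishes unless each new letter shares a site with $h_-$, with $h_+$, or with an earlier letter. This leaves at most four choices for a new letter. Give each such word of length $r$ the weight $t^r/r!$ times the factors just described, and let $\mu_j(t)$ be the total weight of the words with $j$ distinct letters other than $h_\pm$. Then $\mu_j(0)=\delta_{j0}$ and $\dot\mu_j\le(j+2d^2)\mu_j+4\mu_{j-1}$, which gives
\begin{equation}
\mu_j(t)\le e^{2d^2t}\,\frac{[4(e^t-1)]^j}{j!}\,. \label{yule}
\end{equation}
The same bound holds for $M^{-1}$, where $h_\pm$ multiply from the right. From now on $M=M(\beta/2)$, and we define
\begin{equation}
\Lambda=e^{\beta/2}\,,\qquad K=\exp(d^2\beta+4\Lambda)\,.
\end{equation}

Let $M_k$ be the corresponding operator for the shortened chain in which $A$ and $C$ keep only their $k$ sites closest to $B$ (or all sites, if there are fewer). A nonvanishing word that contains a discarded bond has $j\ge k$. Using $\sum_{j\ge k}y^j/j!\le2^{-k}e^{2y}$, we find
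\begin{equation}
\|M^{\pm1}\|_\pi,\ \|M_k^{\pm1}\|_\pi\le K\,,\quad \|M-M_k\|_\pi\le2^{-k}K^2 . \label{Mbounds}
\end{equation}

The thermal state of $H_0$ is a product $\sigma=\sigma_A\otimes\sigma_B\otimes\sigma_C$, and $z\rho=\sigma^{1/2}M^\dagger M\sigma^{1/2}$ with a normalization constant $z$. It follows that
\begin{equation}
K^{-2}\sigma\le z\rho\le K^2\sigma\,,\qquad z\ge K^{-2}\,. \label{sandwich}
\end{equation}
Furthermore, $\rho_{AC}$ is separable exactly when
\begin{equation}
F=z\,\sigma_{AC}^{-1/2}\rho_{AC}\,\sigma_{AC}^{-1/2}=\Tr_B(\sigma_BM^\dagger M) \label{F}
\end{equation}
is separable. Let $F_k$ be this operator for the shortened chain, extended by the identity on the discarded sites. Both chains have the same $\sigma_B$, and (\ref{Mbounds}) yields
\begin{equation}
\|F-F_k\|_\pi\le2^{1-k}K^3\,. \label{Ftail}
\end{equation}
The sizes of $A$ and $C$ have now disappeared from the problem. What remains is to show that $F_k$ is separable with a margin larger than (\ref{Ftail}).

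\section{The role of the thermal length}\label{recovery}

In this section and the next, $H$, $\rho$, $\sigma$ and $z$ refer to the shortened chain, so that $A$ has a dimension $D\le d^k$. We show that $A$ can be discarded and then rebuilt from $B$ alone, with an error that decays on the thermal length. The idea of using a time-averaged dissipative evolution for this task is due to Chen and Rouz\'e\cite{CR}. In one dimension it can be carried out briefly and with the explicit constants that we need.

Let $O$ act on $A$, with $\|O\|\le1$, and write $O(\zeta)=e^{i\zeta H}Oe^{-i\zeta H}$ for complex times $\zeta=s+i\theta$. Let $H^{(j)}$ consist of the bonds within $A$ and the next $j$ bonds, the last of which is $h^{(j)}$. Let $O_j(\zeta)$ be evolved with $H^{(j)}$, and set $G_0=O_0$ and $G_j=O_j-O_{j-1}$. Since $h^{(j)}$ commutes with $O_{j-2}$, we have
\begin{equation}
dG_j/d\zeta=i[H^{(j)},G_j]+i[h^{(j)},G_{j-1}]\,.
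\end{equation}
Along the imaginary axis, $\|G_j\|$ grows at a rate of at most $(k+j)\|G_j\|+\|G_{j-1}\|$. In the real direction the first commutator preserves the norm, and the rate is at most $\|G_{j-1}\|$. Integration first to $i\theta$ and then to $s+i\theta$ gives
\begin{equation}
\|G_j(\zeta)\|\le e^{k|\theta|}\,(e^{|\theta|}-1+|s|)^j/j!\,.
\end{equation}
A prime will indicate that $H$ is replaced by $H^{(R)}$, which acts only on $AB$. The norms of $O(\zeta)$ and $O'(\zeta)$ do not depend on $s$. For $|\theta|\le\beta/2+1$, summation over $j$ therefore gives
\begin{equation}
\begin{split}
\|O(\zeta)\|,\ \|O'(\zeta)\|&\le\Gamma\equiv(3\Lambda)^ke^{6\Lambda}\,,\\
\|O(\zeta)-O'(\zeta)\|&\le\Gamma\,2^{-R}e^{2|s|}\,.
\end{split}\label{LR}
\end{equation}

Next, let $\mathbb E$ denote the average over the $D^2$ generalized Pauli matrices $U$ on $A$. It erases $A$, in the sense that $\mathbb E\,U\rho U^\dagger=(1_A/D)\otimes\rho_{BC}$. With $V=e^{-\beta H/2}U^\dagger e^{\beta H/2}$ and $S=1+\mathbb E\,V^\dagger V$, we define the Lindblad generator
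\begin{align}
\mathcal L(O)&=-i[Y,O]+\mathbb E\,(UOU^\dagger+VOV^\dagger)-\tfrac12\{S,O\}\,,\nonumber\\
Y&=\frac1\beta\int_0^\infty\frac{S(s)-S(-s)}{\sinh(2\pi s/\beta)}\,ds\,. \label{L}
\end{align}
The term $Y$ is of the type introduced by Chen, Kastoryano and Gily\'en\cite{CKG}, and it makes $\rho$ stationary. To see this, note that $\mathbb E\,(U\rho U^\dagger+V\rho V^\dagger)=\rho^{1/2}S\rho^{1/2}$. In an eigenbasis of $H$, with energies $E_\mu$ and Boltzmann probabilities $r_\mu$, the dissipative part of $\mathcal L(\rho)$ thus has the elements $-\frac12(\sqrt{r_\mu}-\sqrt{r_\nu})^2S_{\mu\nu}$. The integral gives $Y_{\mu\nu}=\frac i2S_{\mu\nu}\tanh[\beta(E_\mu-E_\nu)/4]$, and $-i[Y,\rho]$ cancels these elements.

Consider the averaged evolution $\mathcal A=t_*^{-1}\int_0^{t_*}e^{t\mathcal L}dt$. For any Hermitian $O$ on the chain with $\|O\|\le1$, the operator $\bar O=\mathcal A^\dagger(O)$ satisfies $\|\bar O\|\le1$ and $\|\mathcal L^\dagger(\bar O)\|\le2/t_*$. Direct multiplication gives the identity\cite{lindblad}
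\begin{multline}
\mathcal L^\dagger(\bar O^2)-\{\mathcal L^\dagger(\bar O),\bar O\}\\
=\mathbb E\,\big([\bar O,U]^\dagger[\bar O,U]+[\bar O,V]^\dagger[\bar O,V]\big)\,.
\end{multline}
The first term has zero expectation in the stationary state. Therefore $\mathbb E\Tr\rho[\bar O,U]^\dagger[\bar O,U]\le4/t_*$. Since $\Tr(U\rho U^\dagger-\rho)\bar O=\Tr\rho\,U^\dagger[\bar O,U]$, the Cauchy--Schwarz inequality leads to
\begin{equation}
\big\|\mathcal A\big((1_A/D)\otimes\rho_{BC}\big)-\rho\big\|_1\le2/\sqrt{t_*}\,. \label{rec0}
\end{equation}

It remains to replace $\mathcal L$ by $\mathcal L'$, which does not act on $C$. Set $\gamma=\Gamma^22^{-R/\beta}$. We have $S(s)=1+\mathbb E\,U(s-i\beta/2)\,(U^\dagger)(s+i\beta/2)$. For complex $s$ with $|\mathrm{Im}\,s|\le1$, Eq.~(\ref{LR}) and $\min(1,y)\le y^{1/\beta}$ give
\begin{equation}
\|S(s)-S'(s)\|\le2\gamma\,e^{2|\mathrm{Re}\,s|/\beta}\,. \label{SS}
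\end{equation}
The numerators in the integrals for $Y$ and $Y'$ consequently differ by at most $30\gamma s\,e^{2s/\beta}$. For $s\ge1$ this is immediate. For $s\le1$ it follows from the Schwarz lemma, because the difference is analytic, vanishes at $s=0$, and is bounded by $4e^2\gamma$ on the unit disc. With
\[
\int_0^\infty\frac{y\,e^{2y}\,dy}{\sinh2\pi y}=\sum_{j\ge0}\frac{2}{[2\pi(2j+1)-2]^2}<\frac16
\]
we obtain $\|Y-Y'\|\le5\beta\gamma$. The jump terms and the anticommutator in (\ref{L}) each change by at most $2\gamma$. As maps in trace norm, $\mathcal L$ and $\mathcal L'$ thus differ by at most $14\beta\gamma$, and by Duhamel's formula $\mathcal A$ and $\mathcal A'$ differ by at most $7\beta\gamma t_*$.

We choose $t_*=(\beta\gamma)^{-2/3}$ and define the channel $\mathcal R(O_B)=\mathcal A'((1_A/D)\otimes O_B)$ from $B$ to $AB$. Together with (\ref{rec0}), we arrive at
\begin{equation}
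\|\mathcal R(\rho_{BC})-\rho\|_1\le\epsilon\equiv9\,\big(\beta\,\Gamma^2\,2^{-R/\beta}\big)^{1/3}. \label{rec}
\end{equation}

\section{Distant parts of a chain are not entangled}

An observer who holds $B$ can use $\mathcal R$ to produce a copy of $A$, measure it, and repeat the procedure. Eventually a further round reveals almost nothing new about $C$, and then $A$ and $C$ must be almost independent for a given record of outcomes. This reasoning combines the iteration of recovery maps by Li and Winter\cite{LW} with the conditioning argument used by Brand\~ao and Harrow\cite{BH}. We now make it quantitative.

On $A$ we use a finite measurement with elements $E_x\propto\ket{\phi_x}\bra{\phi_x}$ that form a weighted 2-design. Such measurements exist in every dimension, and they allow the reconstruction\cite{scott}
\begin{equation}
O=\sum_x\hat E_x\Tr(E_xO)\,,\quad \hat E_x=(D+1)\ket{\phi_x}\bra{\phi_x}-1\,, \label{tomo}
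\end{equation}
with $\|\hat E_x\|=D$. A measurement $\Pi=\{\Pi_j\}$ on $AB$ gives the outcome $j$ with some probability $p_j$ and leaves $C$ in a state $\rho_C^j$. Let
\begin{equation}
Q(\Pi)=\sum_jp_j\Tr(\rho_C^j)^2\in[0,1]
\end{equation}
be the mean purity of these states. Each term is the function $\Tr O^2/\Tr O$ of the positive matrix $O=p_j\rho_C^j$. The gradient of this function is $2\hat O-\Tr\hat O^2$ with $\hat O=O/\Tr O$, and its eigenvalues lie in $[-1,1]$. Changing $\rho$ by $\epsilon$ in trace norm therefore changes $Q$ by at most $\epsilon$.

Starting from the trivial measurement $\Pi^{(0)}$, we define measurements on $B$ alone by $\Pi^{(r+1)}=\mathcal R^\dagger(E\otimes\Pi^{(r)})$. By (\ref{rec}),
\begin{align}
Q(\Pi^{(r+1)})+\epsilon&\ge Q(E\otimes\Pi^{(r)})\label{purity}\\
&=Q(\Pi^{(r)})+\sum_{x,j}p_{xj}\Tr(\rho_C^{xj}-\rho_C^j)^2 .\nonumber
\end{align}
Here $p_{xj}$ and $\rho_C^{xj}$ belong to the joint measurement $E\otimes\Pi^{(r)}$. Since $Q$ is bounded, there is an $r$ for which the last sum is at most $2\epsilon$. We fix this $\Pi=\Pi^{(r)}$ and denote the conditional states of $A$ by $\rho_A^j$. With (\ref{tomo}),
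\begin{equation}
\rho_{AC}=\sum_jp_j\,\rho_A^j\otimes\rho_C^j+\sum_{x,j}p_{xj}\,\hat E_x\otimes(\rho_C^{xj}-\rho_C^j)\,. \label{split}
\end{equation}
By the Cauchy--Schwarz inequality, the second sum has a $\pi$-norm of at most $D\sqrt{2\epsilon}$.

The first sum is separable with a margin. Because $\Pi_j$ acts only on $B$, Eq.~(\ref{sandwich}) gives
\begin{align*}
z\Tr_B(\Pi_j\rho)&\ge K^{-2}\Tr(\Pi_j\sigma_B)\,\sigma_{AC}\,,\\
z\,p_j&\le K^2\Tr(\Pi_j\sigma_B)\,.
\end{align*}
Hence $\rho_A^j\ge K^{-4}\sigma_A$ and $\rho_C^j\ge K^{-4}\sigma_C$ for every outcome. The first sum in (\ref{split}) is thus $K^{-8}\sigma_{AC}$ plus a separable operator. We insert this in (\ref{F}) and use $\|\sigma_A^{-1}\|,\|\sigma_C^{-1}\|\le d^ke^{\beta k}$. The result is
\begin{equation}
\begin{split}
F_k/z&=K^{-8}\cdot 1+W+\text{(separable)}\,,\\
\|W\|_\pi&\le d^{3k}e^{2\beta k}\sqrt{2\epsilon}\,,
\end{split}
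\end{equation}
with a Hermitian $W$. According to (\ref{rec}), we have $\|W\|_\pi\le K^{-8}/2$ if
\begin{equation}
2^{R/\beta}\ge72^3\,\beta\,\Gamma^2K^{48}d^{18k}e^{12\beta k}\,. \label{condition}
\end{equation}
In this case (\ref{ball}) and $z\ge K^{-2}$ show that $F_k$ is $K^{-10}/2$ times the identity plus a separable operator. We now choose
\begin{equation}
k=\lceil2+13\log_2K\rceil\,,
\end{equation}
so that the error (\ref{Ftail}) is at most $K^{-10}/2$. A second application of (\ref{ball}) shows that $F$, and with it $\rho_{AC}$ of the original chain, is separable.

Since $\ln K\le(d^2+4)\Lambda$, the number $k$ is at most of order $\Lambda$. The logarithm of the right-hand side of (\ref{condition}) is then at most of order $\beta\Lambda$, with constants that depend only on $d$. Condition (\ref{condition}) therefore holds for $R\ge c_d\beta^2\Lambda$, and statement (I) is proved.

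\section{A chain with a false vacuum}

The length $e^{\beta/2}$ has a simple physical origin. A front that converts high-energy bonds into low-energy ones needs $L$ hops to advance by $L$ sites, which costs an amplitude of the order $1/L!$. In the imaginary time $\beta/2$ it gains a factor $e^{\beta L/2}$, and the gain prevails up to $L\sim e^{\beta/2}$. Such a front can amplify a very weak signal. We will place one on each side of $B$ and use interference to prevent thermal fluctuations from triggering either of them alone.

Each site is of one of three types, called left, wire and right ($l,w,r$). A wire site is a spin $1/2$ with Pauli matrices $X$ and $Z$. A left or right site has four states: a false vacuum $\ms f$, a true vacuum $\ms t$, and two kinds of particle, $\ms p$ and $\ms q$. This makes $d=10$. The bond term conserves the types of both sites. With $J=1/8$, its blocks are
\begin{align}
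h_{ww}&=\tfrac12-J\,Z\otimes Z-\tfrac J2(X\otimes1+1\otimes X)\,,\nonumber\\
h_{wr}&=\tfrac12-\tfrac J2X\otimes1-J\,Z\otimes\ket{\ms q}\bra{\ms q}\nonumber\\
&\quad-J\,1\otimes\big(\ket{\ms p}\bra{\ms q}+\ket{\ms q}\bra{\ms p}\big)\,,\label{model}\\
h_{rr}&=\tfrac12\big(1+\ket{\ms{ff}}\bra{\ms{ff}}-\ket{\ms{tt}}\bra{\ms{tt}}\big)\nonumber\\
&\quad-J\big(\ket{\ms{fp}}\bra{\ms{pf}}+\ket{\ms{tq}}\bra{\ms{qf}}+\text{h.c.}\big)\,.\nonumber
\end{align}
The blocks $h_{lw}$ and $h_{ll}$ are the mirror images of $h_{wr}$ and $h_{rr}$. The remaining blocks $wl$, $rw$, $lr$ and $rl$ are zero. All blocks lie between 0 and 1.

For $\beta\ge40$ we define the integers
\begin{equation}
L=\Big\lfloor\frac{e^{\beta/2-4}}8\Big\rfloor,\quad n=\Big\lfloor\frac L\beta\Big\rfloor,\quad m=\Big\lfloor\frac n{25\beta}\Big\rfloor. \label{param}
\end{equation}
They satisfy $L>10^6$ and $2m-2\ge e^{\beta/2}/(5460\beta^2)-6$, which exceeds the right-hand side of (\ref{lower}). Consider a middle section of $2m$ sites, numbered $1,\dots,2m$, with a terminal of $L+1$ sites on each side. The interval $B$ consists of the sites $2,\dots,2m-1$.

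It suffices to treat this geometry. If the gap is smaller, $A$ can discard the surplus sites. If the chain is longer, $A$ and $C$ can project the two sites just outside the terminals on the wire type, which switches off the bonds to the exterior. Such local operations cannot create entanglement.

By further local operations, we project the sites $1$ and $2m$ on the wire type, and the right terminal on the span of the right-type states
\begin{equation}
\begin{aligned}
\ket x&=\ms t^{x}\,\ms q\,\ms f^{L-x}&&(0\le x\le L)\,,\\
\ket{-1-j}&=\ms f^{j}\,\ms p\,\ms f^{L-j}&&(0\le j\le L)\,.
\end{aligned}
\end{equation}
The left terminal is projected on the mirror images. These projections commute with $H$. Nothing is done to $B$, where all ten states per site remain present.

Each terminal is now a single particle on the line $-L-1\le x\le L$. Its Hamiltonian $H_T$, in which we include the conversion $\ms p\leftrightarrow\ms q$, has the hopping amplitude $-J$ between neighboring $x$. Counting bonds gives the potential $v_x=L-x$ for $0<x<L$ and $v_x=L-1$ for $-L-1<x<-1$, with $v_L=\frac12$ and $v_0=v_{-1}=v_{-L-1}=L-\frac12$. With $x_+=\max(x,0)$, we thus have
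\begin{equation}
-1\le v_x-(L-x_+)\le\tfrac12\,,\qquad0\le H_T\le L\,. \label{vx}
\end{equation}
The left terminal couples to the middle section only through $-JPZ_1$, where $P=\ket0\bra0$, and the right terminal couples in the same way to $Z_{2m}$.

From now on $H$ is restricted to the projected space. Tracing $e^{-\beta H}$ over the middle section gives an operator $\omega$ on the two terminals, and we have to show that it is entangled. We will use the two real, orthogonal vectors $\ket L$ and
\begin{equation}
\ket a=(-H_T/J)^n\ket{-n}\,. \label{a}
\end{equation}
The vector $\ket a$ is supported on $x\le0$, and it satisfies
\begin{equation}
P\ket a=\ket0\,,\qquad\|a\|^2\le(8L)^{2n}\le e^L\,. \label{anorm}
\end{equation}

\section{Dark states}

We first show that $\ket a$ is dark, meaning that it has very little overlap with the low-energy states in which the front has advanced. Singling out the left terminal, we write
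\begin{equation}
H=H_T-JPZ_1+H_{\rm rest}\,,\qquad0\le H_{\rm rest}\le2L\,.
\end{equation}
The quantity to be bounded is the thermal weight
\begin{equation}
\mathcal N=\sum_\varphi\bra{a,\varphi}e^{-\beta H}\ket{a,\varphi}\,,
\end{equation}
where $\varphi$ runs over an eigenbasis of $H_{\rm rest}$. The natural unit for it is $g^2$, with $g=(e/8L)^L$.

Let $\chi$ be any vector in which the left terminal has $x\le0$, and set $t_0=2\ln(8L)\le\beta-8$. For $0\le s\le t_0/2$ we consider $\chi(s)=e^{\theta x_+}e^{-sH}\chi$ with $\theta=t_0/2-s$. It interpolates between $\chi$ and $e^{-t_0H/2}\chi$, and it obeys
\[
\dot\chi=-\big(x_++e^{\theta x_+}He^{-\theta x_+}\big)\chi\,.
\]
By (\ref{vx}), the Hermitian part of the operator in brackets is at least $L-2-2J\cosh\theta$. Integration gives
\begin{equation}
\begin{split}
\bra\chi e^{-t_0H}\ket\chi&\le e^{-(L-2)t_0+4J\sinh(t_0/2)}\|\chi\|^2\\
&\le e^{2\beta}g^2\|\chi\|^2\,.
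\end{split}\label{gain}
\end{equation}
Since $H\ge0$, the same bound holds for $e^{-\beta H}$.

Now let $\Psi$ be an eigenvector of $H$ with an energy of at most $L/4$, and set $\psi(x)=\langle x,\varphi\ket\Psi$. The coupling $PZ_1$ does not act for $x\le-1$, and there $H_T\psi=y\psi$. Here $y\in[-2L,L/4]$ is the energy of $\Psi$ minus that of $\varphi$. This has two consequences.

First, $H_T^j\psi=y^j\psi$ holds for $x\le-j$, so that
\begin{equation}
\langle a,\varphi\ket\Psi=(-y/J)^n\,\psi(-n)\,.
\end{equation}
Second, $(L-1-y)|\psi(x)|\le J|\psi(x-1)|+J|\psi(x+1)|$ for $x\le-1$, with $\psi(-L-2)=0$. Induction from the far end gives $|\psi(x)|\le J|\psi(x+1)|/(L-2-y)$. Combining both results, we obtain
\begin{equation}
\begin{split}
|\langle a,\varphi\ket\Psi|^2&\le\Big(\frac{|y|}{L-2-y}\Big)^{2n}|\psi(0)|^2\\
&\le2^{-n}\,|\langle0,\varphi\ket\Psi|^2\,,
\end{split}\label{dark}
\end{equation}
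because the ratio is below $0.7$ for all allowed $y$. The suppression holds for every state of the rest of the chain, and this is what makes it immune to thermal fluctuations.

By (\ref{dark}) and (\ref{gain}), the energies up to $L/4$ contribute at most $2^{-n}e^{2\beta}g^2$ to each term of $\mathcal N$. For energies $E>L/4$ we use $e^{-\beta E}\le e^{-2L}e^{-t_0E}$. By (\ref{gain}) and (\ref{anorm}), they contribute at most $e^{-L}e^{2\beta}g^2$, which is smaller. The number of terms is at most $(2L+2)10^{2m}\le e^{\beta m}/2$. With $n\ge25\beta m$ and $25\ln2>17$, we conclude that
\begin{equation}
\mathcal N\le2^{-n}e^{3\beta m}g^2<e^{-14\beta m}g^2\,. \label{noise}
\end{equation}
By mirror symmetry, both $\bra{a,L}\omega\ket{a,L}$ and $\bra{L,a}\omega\ket{L,a}$ are at most $\mathcal N$.

\section{The thermal length is not a cutoff for entanglement}

Although neither terminal can easily leave its dark state alone, the two can do so together by exchanging an excitation through $B$. The amplitude for this process is $\bra{L,L}\omega\ket{a,a}$.

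We write $\omega=\omega_w+\omega_0$, where $\omega_w$ is the contribution in which all middle sites are of the wire type. Any other sequence of types that begins and ends with $w$ contains one of the pairs $wl$, $rw$, $rl$. The bond term vanishes there, and the contribution is a product of positive operators. Hence $\omega_0$ is separable, and the Cauchy--Schwarz inequality gives
\begin{equation}
|\bra{L,L}\omega_0\ket{a,a}|^2\le\bra{a,L}\omega_0\ket{a,L}\bra{L,a}\omega_0\ket{L,a}\le\mathcal N^2 . \label{om0}
\end{equation}

In the all-wire sector, $H$ consists of two mirror copies of
\begin{equation}
H_h=H_T+\frac{2m+1}4-J\sum_{i=1}^m\big(Z_{i-1}Z_i+X_i\big)\,, \label{Hh}
\end{equation}
coupled by $-JZ_m\otimes Z_m$. Here $Z_0$ stands for $P$, and $0\le H_h\le2L$. We expand $e^{-\beta H}$ in the central coupling. All matrices are real and the two halves give identical factors, so that every order of $\bra{L,L}\omega_w\ket{a,a}$ is the integral of a square. This is the familiar reflection positivity\cite{DLS}. Keeping only the first order, we find
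\begin{equation}
\bra{L,L}\omega_w\ket{a,a}\ge J\int_0^\beta\Phi_0(\tau)^2\,d\tau\,, \label{RP}
\end{equation}
where $\Phi_0$ is the first of the functions
\begin{equation}
\Phi_j(\tau)=\Tr\,\bra Le^{-(\beta-\tau)H_h}\,\eta_j\,e^{-\tau H_h}\ket a\,.
\end{equation}
The trace runs over the $m$ spins, and $\eta_0=Z_m,\eta_1,\dots,\eta_{2m}$ are the Jordan--Wigner strings of the Ising chain,
\begin{equation}
\begin{split}
\eta_{2j}&=(-1)^jZ_{m-j}X_{m-j+1}\cdots X_m\,,\\
\eta_{2j+1}&=X_{m-j}\,\eta_{2j}\,.
\end{split}
\end{equation}
For $j<2m$ they satisfy $[H_h,\eta_j]=-2J(\eta_{j-1}+\eta_{j+1})$, with $\eta_{-1}=0$. Therefore
\begin{equation}
\Phi_{j+1}=-4\,\frac{d\Phi_j}{d\tau}-\Phi_{j-1}\,,\qquad\Phi_{-1}=0\,. \label{recursion}
\end{equation}

The last string contains $P$, which turns the dark state $\ket a$ into $\ket0$:
\begin{equation}
\Phi_{2m}(0)=(-1)^m\Tr\,\bra Le^{-\beta H_h}X_1\cdots X_m\ket0\,.
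\end{equation}
In the basis of the $x$ and $Z_i$, no off-diagonal element of $H_h$ is positive, and all imaginary-time paths contribute to this trace with the same sign. We keep only the paths in which every spin flips once, from down to up, and in which $x$ increases from $0$ to $L$ at times $s_1<\dots<s_L$. The diagonal energy along them is at most $L-x+2m$, and the time integral of $L-x$ equals $\sum_is_i$. Integration over all jump times gives
\begin{equation}
\begin{split}
|\Phi_{2m}(0)|&\ge e^{-2\beta m}(J\beta)^m\,\frac{J^L(1-e^{-\beta})^L}{L!}\\
&\ge e^{-3\beta m}g\,.
\end{split}\label{bright}
\end{equation}
In the last step we have used $J\beta\ge1$, $(1-e^{-\beta})^L\ge\frac12$, $L!\le eL(L/e)^L$, and $2eL\le e^{\beta m}$.

Equations (\ref{recursion}) and (\ref{bright}) show that the derivatives of $\Phi_0$ cannot all be small. To infer that $\Phi_0$ itself is not small, we approximate it on the interval $I=[0,1/(2L)]$ by its Taylor polynomial $q$ of degree $3L$. The $j$th derivative of $\Phi_0$ at zero is bounded by $2^m\|a\|(2L)^j\le e^L(2L)^j$. On $I$ we therefore have
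\begin{equation}
|\Phi_0-q|\le\frac{e^L}{(3L)!}\le gL^{-L}\le\tfrac14e^{-6\beta m}g\,. \label{taylor}
\end{equation}
Markov's inequality\cite{BE} states that a polynomial of degree $r$ on an interval of length $\delta$ obeys $\max|q'|\le(2r^2/\delta)\max|q|$. In our case the factor is $36L^3$. If the recursion (\ref{recursion}) is started from $q$ instead of $\Phi_0$, it produces the same value $\Phi_{2m}(0)$, since $2m\le3L$. Consequently,
\[
|\Phi_{2m}(0)|\le(144L^3+1)^{2m}\max_I|q|\le e^{3\beta m}\max_I|q|\,,
\]
and $\max_I|q|\ge e^{-6\beta m}g$. By Markov's inequality again, $|q|$ is at least half of its maximum on a subinterval of length $1/(72L^3)$. There, (\ref{taylor}) gives $|\Phi_0|\ge e^{-6\beta m}g/4$. Inserting this in (\ref{RP}) and using $8L\le e^{\beta/2-4}$, we obtain
\begin{equation}
\bra{L,L}\omega_w\ket{a,a}\ge\frac{e^{-12\beta m}g^2}{18\,(8L)^3}\ge2e^{-14\beta m}g^2\,. \label{signal}
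\end{equation}

Equations (\ref{noise}), (\ref{om0}) and (\ref{signal}) together show that $\bra{L,L}\omega\ket{a,a}>\mathcal N$, and thus
\begin{equation}
\bra{L,L}\omega\ket{a,a}^2>\bra{a,L}\omega\ket{a,L}\,\bra{L,a}\omega\ket{L,a}\,.
\end{equation}
When each terminal is projected on the span of $\ket a$ and $\ket L$, we are left with two qubits whose partial transpose has a negative principal minor. Such a state is entangled\cite{peres}, and every entangled state of two qubits is distillable\cite{HHH}. It was obtained from $\rho_{AC}$ by local operations that succeed with nonzero probability. This proves statement (II).

\section{Conclusions}

A thermal chain has three length scales that need to be kept apart. The amount of entanglement decays at least as fast as the thermal length, of order $\beta$, prescribes\cite{kuwahara,NK}. Classical correlations can extend over $e^\beta$ sites. We have shown that the distance at which entanglement is guaranteed to end lies between the two, and that it equals $e^{\beta/2}$ up to powers of $\beta$. This lowers the known bound by one exponential and shows that the remaining exponent cannot be improved.

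These results sharpen Drossel's picture of the quantum-classical boundary\cite{drossel}. For chains, a strict boundary follows from the canonical density matrix alone, and it is reached even where the two sides are still strongly correlated. It cannot in general be placed at the thermal wavelength, nor at any power of it. A theory that removes all entanglement beyond such a distance would have to depart from the canonical state of the chain (\ref{model}). The departure could be extremely small, since the entanglement at the distance (\ref{lower}) resides in very rare configurations. As an estimate for the range of appreciable entanglement, the thermal wavelength remains appropriate.

Our derivations concern equilibrium states of chains with finitely many states per site. They do not cover particles in the continuum or regions with extended boundaries, and they do not address the dynamics of a measurement. Within the present setting, the power of $\beta$ that multiplies $e^{\beta/2}$ is only known to lie between $-2$ and $2$. It also remains open whether the full exponent is reached with fewer than ten states per site.

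\end{document}
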